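\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Inf}{\mathcal I}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Measure rigidity without time change]{Measure rigidity for strongly simple actions of higher rank abelian groups without time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katok and Rodriguez Hertz that a hyperbolic measure of full entropy for a smooth higher rank abelian action, with simple and pairwise non-proportional Lyapunov exponents, is absolutely continuous. It includes a proof of the dichotomy of Kalinin, Katok and Rodriguez Hertz on which that theorem rests. Their synchronizing time change is replaced by a counting lemma and by a version of the Rokhlin--Sinai theorem for cocycles.
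\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the absolute continuity theorem of Katok and Rodriguez Hertz \cite{KRH} for non-uniformly hyperbolic actions of $\R^k$, $k\ge2$, in its original generality.

The known proof has two layers. The first is the theorem of Kalinin, Katok and Rodriguez Hertz \cite[Theorem 4.1]{KKRH} that conditional measures on a Lyapunov foliation are atomic or absolutely continuous. The obstacle there is that an element with zero exponent along the foliation need not have bounded derivatives along it. This is overcome by a measurable time change built from a Lyapunov metric. One has to prove H\"older estimates for both, construct an invariant measure and non-smooth stable ``foliations'' for the new action, and carry the $\pi$-partition argument over to them. The second layer \cite{KRH} relates the conditional measures to entropy. It uses the time change again, the dimension formula of \cite{LY2}, and an extension of Hu's theorem \cite{Hu}. Today it can also be obtained from the product formula for entropy of Brown, Rodriguez Hertz and Wang \cite[Part 3]{BRHW}, which leaves the first layer in place.

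We prove both layers and use none of these tools. From smooth ergodic theory we take only the standard invariant manifold theory and the fact that the entropy of a diffeomorphism is carried by its unstable manifolds. There are three ingredients.
\begin{itemize}
\item A \emph{transverse coordinate} on stable manifolds, Lemma~\ref{coord}. One limit gives the affine parameters on Lyapunov leaves, the holonomy between them, and all the distortion control that we need.
\item A \emph{counting lemma}, Lemma~\ref{count}. It gives returns to a Luzin set with bounded derivative along the foliation, for the original action.
\item A \emph{Rokhlin--Sinai theorem for cocycles}, Theorem~\ref{RS}. It replaces the $\pi$-partition argument and involves no smoothness. The reason it holds is that the change of scale accumulated in $n$ steps carries only $o(n)$ information.
\end{itemize}

Several ideas are borrowed. The overall plan (recurrence along a Lyapunov hyperplane, the Pinsker algebra, the symmetry group of a conditional measure) is that of Katok and Spatzier \cite{KS}, as adapted in \cite{KK,KKRH}. Lemma~\ref{coord} extends the non-stationary linearization of \cite[Proposition 3.1]{KK}. Proposition~\ref{hol} is a form of the holonomy invariance of \cite{KRH}, stated and proved in the manner of the product lemma of Einsiedler and Katok \cite{EK}. Stopping an orbit at a prescribed scale is familiar from \cite{BQ,BRH}. Theorem~\ref{RS} builds on \cite{RoSi}. It is related in spirit to the use of the symmetry of entropy in \cite{EL} and to the fine tail fields of \cite{PT}, but we have not found it in the literature. The last step of the proof follows Ledrappier \cite{L}.

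The applications in \cite{KRH} to actions on infranilmanifolds and to cocycle rigidity are not treated here.

\section{Formulation of results}

Throughout, $\alpha$ is a locally free $C^{1+\theta}$ action of $\R^k$, $k\ge2$, $0<\theta\le1$, on a compact manifold $M$, and $\mu$ is an ergodic invariant probability measure. Actions of $\Z^k$ are covered by suspension. We write $tx$, $Dt$ and $h_\mu(t)$ for $\alpha(t)x$, $D\alpha(t)$ and $h_\mu(\alpha(t))$. Let $\chi_1,\dots,\chi_l\colon\R^k\to\R$ be the Lyapunov exponents, listed with multiplicity, omitting the $k$ zero exponents of the orbit directions. Their kernels are the \emph{Lyapunov hyperplanes}.

\subsection{Strongly simple actions}

\begin{definition}
The pair $(\alpha,\mu)$ is \emph{strongly simple} if the $\chi_i$ are nonzero and no two of them are proportional. It has \emph{full entropy} if, for each $i$, the function $h_\mu$ fails to be differentiable at $\ker\chi_i$. We need this failure only at one point of $\ker\chi_i$ that lies on no other Lyapunov hyperplane.
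\end{definition}

From now on $(\alpha,\mu)$ is strongly simple, and $\W^i$ is the one-dimensional Lyapunov foliation of $\chi_i$. The next two statements are Theorems 2.3 and 2.1 of \cite{KRH} (numbered as in the arXiv version).

\begin{theorem}\label{main}
If $(\alpha,\mu)$ has full entropy, then $\mu$ is absolutely continuous.
\end{theorem}

\begin{theorem}\label{positive}
If $h_\mu(t)>0$, then for some $i$ with $\chi_i(t)<0$ the conditional measures on $\W^i$ are equivalent to Lebesgue measure.
\end{theorem}

\subsection{Technical results and structure of the proof}

We first prove the dichotomy of \cite{KKRH}, and then a formula that would otherwise be obtained by combining it with \cite{BRHW}.

\begin{theorem}\label{dich}
For each $i$, the conditional measures on $\W^i$ are either almost all point masses or almost all equivalent to Lebesgue measure.
\end{theorem}

Put $\gamma_i=0$ in the first case and $\gamma_i=1$ in the second.

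\begin{theorem}\label{formula}
For every $t\in\R^k$ we have $h_\mu(t)=\sum_i\gamma_i\max(\chi_i(t),0)$.
\end{theorem}

The main tool is the following result. We write $\xi\le\zeta$ if $\zeta$ refines $\xi$, and $\R^*$ for the multiplicative group of $\R$.

\begin{theorem}\label{RS}
Let $T$ be an automorphism of a Lebesgue probability space $(X,\mu)$ with entropy $h<\infty$. Let $\xi$ and $\eta$ be measurable partitions such that $T^{-n}\xi$ increases to the partition into points, $T^{-1}\eta\le\eta$, and $H(\eta\mid T^{-1}\eta)=h$. Let $\R^*$ act measurably on a standard Borel space $Y$, and let $G\colon X\to Y$ be measurable. Suppose that
\begin{enumerate}
\item $G\circ T=\phi\cdot G$, where $\phi\colon X\to\R^*$ is $T^{-1}\xi$-measurable and $\log|\phi|$ is integrable;
\item $G=\tau\cdot G'$, where $\tau\colon X\to\R^*$ is measurable and $G'$ is $\eta$-measurable.
\end{enumerate}
Then $G$ is $\xi$-measurable.
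\end{theorem}

Theorem~\ref{dich} is obtained as follows. View the conditional measure on $\W^i(x)$ as a measure $\nu_x$ on a line with origin $x$, and take an element $b$ near $\ker\chi_i$ that expands $\W^i$. Up to scale, $\nu_x$ is constant along the stable manifolds of $b$ (Section~\ref{s:hol}). By Theorem~\ref{RS} it is then constant along $\W^i$, which means that it is invariant under translations (Section~\ref{s:dich}). The remaining theorems follow by an induction on the dimension of invariant foliations (Section~\ref{s:end}).

\section{Preliminaries}

We list the standard facts that we use. We embed $M$ smoothly in a Euclidean space and give it the induced metric.

\subsection{Lyapunov exponents and invariant manifolds}
See \cite{BP} and \cite[Part 1]{BRHW}.

\smallskip\noindent\textbf{(A)} On an invariant set $\Reg$ of full measure, the \emph{regular points}, there is a measurable invariant splitting $T_xM=E^0_x\oplus E^1_x\oplus\dots\oplus E^l_x$, with $E^0$ tangent to the orbits. As $|t|\to\infty$ we have $\log\|Dt|E^i_x\|=\chi_i(t)+o(|t|)$ for $i\ge1$, and the projections onto the summands at $tx$ have norm $e^{o(|t|)}$. On $E^0$ the maps $Dt$ are uniformly bounded.

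\smallskip
Call $I\subset\{1,\dots,l\}$ \emph{admissible} if $I=\{i:\chi_i(t)<0\text{ for all }t\in F\}$ for some finite nonempty $F\subset\R^k$. Intersecting the stable manifolds of the elements of $F$ gives the following.

\smallskip\noindent\textbf{(B)} For admissible $I$ there is an invariant foliation $\W^I$. Its leaves $\W^I(x)$, $x\in\Reg$, are connected, injectively immersed $C^1$ manifolds that depend measurably on $x$ and are tangent to $\bigoplus_{i\in I}E^i$ at regular points. If $y\in\W^I(x)$ is regular, then $\W^I(y)=\W^I(x)$. If $I'\subset I$, then $\W^{I'}(x)$ is a submanifold of $\W^I(x)$. If $\chi_i(t)<\kappa<0$ for all $i\in I$, then
\[
\|D(nt)|T\W^I(x)\|=O(e^{\kappa n})\qquad(n\to+\infty)
\]
uniformly on compact subsets of the leaf.

\smallskip
The Lyapunov foliation $\W^i$ is $\W^{\{i\}}$. We discard null sets from $\Reg$ without comment, keeping it invariant under the countably many elements in use.

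\subsection{Conditional measures and entropy}
A measurable partition $\xi$ is \emph{subordinate} to $\W^I$ if, for almost every $x$, the atom $\xi(x)$ is a precompact neighborhood of $x$ in $\W^I(x)$. Its conditional measures are denoted by $\mu^\xi_x$.

\smallskip\noindent\textbf{(C)} There are locally finite measures $\mu^I_x$ on $\W^I(x)$, defined up to a scalar, such that for every subordinate $\xi$ almost every $\mu^\xi_x$ is the normalized restriction of $\mu^I_x$ to $\xi(x)$. For $x\in\Reg$ the support of $\mu^I_x$ contains $x$, and $\mu^I_y\propto\mu^I_x$ for regular $y\in\W^I(x)$. For each $t$ we have $t_*\mu^I_x\propto\mu^I_{tx}$ almost everywhere. For $I'\subset I$, transitivity of conditional measures shows that $\mu^I_x$ is locally an average of restrictions of the $\mu^{I'}_y$.

\smallskip\noindent\textbf{(D)} If $\chi_i(t)>0$ for all $i\in I$, there is a partition $\xi$ subordinate to $\W^I$ with $\xi(tx)\subset t\xi(x)$. As $n\to+\infty$, the partitions $(-nt)\xi$ increase to the partition into points, and the atoms of $(nt)\xi$ exhaust the leaves. If $I=\{i:\chi_i(t)>0\}$, then $H((-t)\xi\mid\xi)=h_\mu(t)$.

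\smallskip
For (C) and (D) see \cite{LS}, \cite[Lemma 3.1.1 and Corollary 5.3]{LY1} and \cite[Part 2]{BRHW}; for $C^{1+\theta}$ regularity see \cite{Br}. Ergodicity of $\alpha(t)$ is not required.

We use the usual properties of conditional entropy \cite{Ro}, and identify a measurable map with its partition into level sets. We also use a consequence of the ergodic theorem: a nonnegative function that differs from an integrable one by a measurable coboundary is integrable and has the same integral.

\subsection{Absolute continuity of holonomy}
See \cite{BP,PS}.

\smallskip\noindent\textbf{(E)} Let $t$ lie on no Lyapunov hyperplane. Up to a null set, $M$ is a countable union of small compact Pesin sets $\Lambda$ with the following properties. The local stable discs $W^s(x)$ of $t$, $x\in\Lambda$, form a lamination, and so do the local unstable discs $W^u(x)$. For small $r$, the sets $D(x)=\{vy:v\in\R^k,\ |v|<r,\ y\in W^s(x)\}$ are $C^1$ transversals to the unstable lamination. The unstable holonomy between transversals is absolutely continuous.

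By Fubini's theorem it follows that if $Z$ has zero volume, then the union of the discs $W^u(x)$ that meet $Z$ in positive leaf volume intersects each $D(x)$ in a set of zero volume in $D(x)$.

\section{Holonomy invariance of conditional measures}\label{s:hol}

Fix $i$ and write $\chi$, $E$, $\W$, $\mu^{\W}_x$ for $\chi_i$, $E^i$, $\W^i$, $\mu^{\{i\}}_x$. Let $a$ be any point of $\ker\chi$ that lies on no other Lyapunov hyperplane. Choose $w$ with $\chi(w)>0$, so small that $|\chi_j(a)|>|\chi_j(w)|+\chi(w)$ for $j\ne i$, and put
\[
b=a+w,\qquad s=a-w,\qquad f=\alpha(s).
\]
Then $a$ and $b$ have the same stable foliation $\V$. The stable foliation $\U$ of $s$ is tangent to $T\V\oplus E$, and $E$ is its slowest direction for $s$.

Choose measurably a vector $e(x)\in E_x$ at distance $1$ from $T_x\V$, and define cocycles $J$ and $\sigma$ by
\[
Dt\,e(x)=J(t,x)\,e(tx),\qquad \sigma(t,x)=\log|J(t,x)|.
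\]
Since $|J|$ is the norm of the map induced on $T\U/T\V$, the function $\sigma(t,\cdot)$ is bounded for each $t$. By (A), $\sigma(t,x)=\chi(t)+o(|t|)$.

\subsection{The transverse coordinate}

\begin{lemma}\label{coord}
There is a measurable family of $C^1$ functions $\pi_x\colon\U(x)\to\R$, $x\in\Reg$, with $\pi_x(x)=0$, $d\pi_x(e(x))=1$ and $\|d\pi_x(x)\|=1$, such that:
\begin{enumerate}
\item $\pi_{tx}\circ t=J(t,x)\,\pi_x$;
\item if $y\in\U(x)$ is regular, then $\pi_x=\pi_x(y)+c\,\pi_y$, where $|c|=\|d\pi_x(y)\|\ne0$;
\item if $I$ is admissible, $i\in I$ and $\W^I\subset\U$, then the zero set of $\pi_x$ in $\W^I(x)$ is $\W^{I\setminus\{i\}}(x)$;
\item $\pi_x$ maps $\W(x)$ diffeomorphically onto $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\chi(s)<0$ and $e_n=Df^ne(x)$. Choose $\delta>0$ such that $2\delta<\theta|\lambda|$ and the other negative exponents of $s$ are less than $\lambda-2\delta$. We claim that for each $v\in T_z\U(x)$ there is a number $\omega(v)$ such that, in the ambient Euclidean space,
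\begin{equation}\label{asym}
Df^nv=\omega(v)\,e_n+O(e^{(\lambda-\delta)n}),
\end{equation}
uniformly for $v$ in compact subsets of $T\U(x)$.

By (B), $|Df^nv|$ and $|f^nz-f^nx|$ are at most $e^{\lambda n+o(n)}$. Let $v_n$ be the orthogonal projection of $Df^nv$ to $T_{f^nx}M$. Since $Df$ is $\theta$-H\"older, both $v_n-Df^nv$ and $r_n=v_{n+1}-Df\,v_n$ are $O(e^{(\lambda-2\delta)n})$. Project the identity
\[
v_n=Df^n\Big(v_0+\sum_{m<n}Df^{-m-1}r_m\Big)
\]
to a summand in (A) on which $s$ has exponent $\beta$. The $m$-th term of the sum is then at most $e^{(\lambda-2\delta-\beta)m+o(m)}$. If $\beta<\lambda-2\delta$, it follows that the projection of $v_n$ is $O(e^{(\lambda-\delta)n})$. If $\beta\ge\lambda$, the series converges. Estimating its tail shows that the projection of $v_n$ is $Df^nv'+O(e^{(\lambda-\delta)n})$ for a fixed vector $v'$ of that summand. As $v_n$ decays exponentially, $v'=0$ unless the summand is $E_x$. This proves \eqref{asym}.

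Since $|e_n|=e^{\lambda n+o(n)}$, formula \eqref{asym} determines $\omega$. It also shows that $\omega$ is the locally uniform limit of the differentials of the functions
\[
z\mapsto\langle f^nz-f^nx,e_n\rangle/|e_n|^2.
\]
These vanish at $x$, so they converge to a $C^1$ function $\pi_x$ with $d\pi_x=\omega$. Clearly $\omega(e(x))=1$, and by (B) the form $\omega$ vanishes on vectors tangent to $\V(x)$. Hence $\pi_x=0$ on $\V(x)$ and $\|d\pi_x(x)\|=1$.

Apply the H\"older map $Dt$ to \eqref{asym}. The result is \eqref{asym} at $tx$ for the vector $Dt\,v$, with coefficient $J(t,x)\omega(v)$. This gives (1). Taking $v=e(y)$ in \eqref{asym} gives $Df^ne(y)=c\,e_n+O(e^{(\lambda-\delta)n})$, and $c\neq0$ because $e(y)$ has exponent $\lambda$. Substituting this in \eqref{asym} at $y$ gives $d\pi_x=c\,d\pi_y$, which is (2).

The set $I\setminus\{i\}$ is admissible (add $a$ to $F$), and $\pi_x$ vanishes on its leaf, which lies in $\V(x)$. By the implicit function theorem there is a measurable $r(x)>0$ with the following properties. In the $r(x)$-ball about $x$ in $\W^I(x)$, the function $\pi_x$ has no other zeros. On the $r(x)$-ball in $\W(x)$, its derivative does not vanish and its image contains $(-r(x)/2,r(x)/2)$. By Poincar\'e recurrence, $\limsup r(f^nx)>0$ almost everywhere. The maps $f^n$ shrink every compact subset of a leaf, and $J(ns,x)\to0$. So (1) turns these local statements into (3) and (4).
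\end{proof}

Let $\Phi_x\colon\R\to\W(x)$ be the inverse of the map in (4). Let $Y$ be the space of locally finite measures on $\R$ whose support contains $0$, taken up to a scalar. We give it the vague topology, after normalizing the integral of a fixed bump function at $0$. Write $r\cdot\nu$ for the image of $\nu$ under multiplication by $r\in\R^*$, called a \emph{dilate} of $\nu$, and $\nu-u$ for its image under translation by $-u$. The action of $\R^*$ on $Y$ is continuous. Define
\[
\nu_x=(\pi_x)_*\mu^{\W}_x\in Y,\qquad\text{so that}\qquad \nu_{tx}=J(t,x)\cdot\nu_x.
\]
By (C) and Lemma~\ref{coord}(2), if $y\in\W(x)$ is regular then $\nu_y$ is a dilate of $\nu_x-\pi_x(y)$. We now extend this from $\W$ to $\U$.

\subsection{Recurrence at a prescribed scale}

\begin{proposition}\label{hol}
Let $\rho$ be a probability measure on $M\times M$, with both marginals equal to $\mu$, such that $y\in\U(x)$ for $\rho$-almost every $(x,y)$. Then $\nu_y$ is a dilate of $\nu_x-\pi_x(y)$ for $\rho$-almost every $(x,y)$.
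\end{proposition}

\begin{lemma}\label{count}
Given $D,\e>0$ there is $\e'>0$ with the following property. If $\mu(K)>1-\e'$, $t\in\R^k$, and $\Delta$ is an interval of length $D$, then the set
\[
B(t,\Delta)=\{x:\ \sigma(t+nb,x)\in\Delta\text{ and }(t+nb)x\notin K\text{ for some }n\in\Z\}
\]
has measure less than $\e$.
\end{lemma}

\begin{proof}
Choose $N$ and a set $A$ with $\mu(A)>1-\e/2$ such that $\sigma(nb,x)>D$ for $x\in A$ and $n\ge N$. Given $z$, put $z_n=(-t-nb)z$, and let $\mathcal N(z)$ be the set of $n$ such that $z_n\in A$ and $\sigma(t+nb,z_n)\in\Delta$. If $n<n'$ belong to $\mathcal N(z)$, then
\[
\sigma((n'-n)b,z_{n'})=\sigma(t+n'b,z_{n'})-\sigma(t+nb,z_n)\le D,
\]
so $n'-n<N$. Thus $\#\mathcal N(z)\le N$. By the invariance of $\mu$,
\[
\mu(A\cap B(t,\Delta))\le\sum_n\mu\{z\notin K:n\in\mathcal N(z)\}\le N\mu(M\setminus K).
\]
Take $\e'=\e/(2N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hol}]
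Fix $\e>0$. Choose $L\ge\sup|\sigma(b,\cdot)|$ such that, outside a set of $\rho$-measure $\e$,
\begin{equation}\label{bounds}
|\pi_x(y)|\le L,\qquad \big|\log\|d\pi_x(y)\|\big|\le L-1.
\end{equation}
Let $\e'$ be given by Lemma~\ref{count} with $D=3L$. By Luzin's theorem there are a compact set $K\subset\Reg$ with $\mu(K)>1-\e'$ and a number $r>0$ such that:
\begin{itemize}
\item $x\mapsto\nu_x$ and $x\mapsto\Phi_x\in C^1(\R,M)$ are continuous on $K$;
\item for $x\in K$ we have $\frac12\le\|d\pi_x\|\le2$ on the $r$-ball about $x$ in $\U(x)$.
\end{itemize}
Choose $c$ so negative that $\Phi_x([-Le^c,Le^c])$ has length less than $r/2$ for all $x\in K$, and put $\Delta=[c-2L,c+L]$.

By Lemma~\ref{count} and Fatou's lemma, outside a set of $\rho$-measure at most $3\e$ the pair $(x,y)$ satisfies \eqref{bounds} and there are infinitely many $m>0$ with $x,y\notin B(ma,\Delta)$. It suffices to treat such a pair.

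As $n$ runs through $\Z$, the number $\sigma(ma+nb,x)$ goes from $-\infty$ to $+\infty$ in steps of size at most $L$. So for each of our $m$ there is $t_m=ma+n_mb$ with $\sigma(t_m,x)\in[c-L,c]$, and then $t_mx\in K$. Since $\sigma(t_m,x)=n_m\chi(b)+o(m+|n_m|)$, we have $n_m=o(m)$.

Let $z=\Phi_x(\pi_x(y))$. Then $\pi_y(z)=0$, so $z\in\V(y)$ by Lemma~\ref{coord}(3). The element $a$ contracts $\V(y)$ exponentially, and $n_m=o(m)$. Hence the leaf distance from $t_my$ to $t_mz$ tends to $0$. Also
\[
t_mz=\Phi_{t_mx}\big(J(t_m,x)\pi_x(y)\big)
\]
is within leaf distance $r/2$ of $t_mx$. So for large $m$ the point $t_my$ lies in the $r$-ball about $t_mx$ in $\U(t_mx)$. Parts (1) and (2) of Lemma~\ref{coord} give
\[
|J(t,x)|\,\|d\pi_x(y)\|=|J(t,y)|\,\|d\pi_{tx}(ty)\|.
\]
Therefore $|\sigma(t_m,y)-\sigma(t_m,x)|\le L$. Thus $\sigma(t_m,y)\in\Delta$, and so $t_my\in K$.

Pass to a subsequence along which $t_mx\to x'\in K$, $t_my\to y'\in K$, $J(t_m,x)\to p\ne0$ and $J(t_m,y)\to q\ne0$. By continuity on $K$,
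\[
\nu_{x'}=p\cdot\nu_x,\qquad\nu_{y'}=q\cdot\nu_y,\qquad y'=\lim t_mz=\Phi_{x'}(p\,\pi_x(y)).
\]
The regular points $x'$ and $y'$ lie on one leaf of $\W$. Hence $q\cdot\nu_y$ is a dilate of $\nu_{x'}-p\,\pi_x(y)=p\cdot(\nu_x-\pi_x(y))$.
\end{proof}

\section{Proof of Theorem~\ref{RS}}

\subsection{Making the cocycle discrete}
Let $\Gamma=\{(-2)^n:n\in\Z\}$. Each $r\in\R^*$ is uniquely a product $[r]\{r\}$ with $[r]\in\Gamma$ and $\{r\}\in[1,4)$. Identify $[1,4)$ with the circle $\R^*/\Gamma$ and give it the Haar probability. On $X\times[1,4)$ define
\[
\hat T(x,u)=(Tx,\{u/\phi(x)\}),\qquad\hat G(x,u)=u\cdot G(x),\qquad\psi(x,u)=[u/\phi(x)]^{-1}.
\]
Then $\hat G\circ\hat T=\psi\cdot\hat G$. The function $\psi$ takes values in $\Gamma$, and it has finite entropy because $\log|\psi|$ is integrable. As an extension by circle rotations, $\hat T$ has entropy $h$ \cite{AR}.

Let $\hat\xi$ be the product of $\xi$ with the partition of $[1,4)$ into points. Since $\phi$ is $T^{-1}\xi$-measurable, $\hat T^{-n}\hat\xi$ is the corresponding product for $T^{-n}\xi$. So these partitions increase to the partition into points, and $\psi$ is $\hat T^{-1}\hat\xi$-measurable.

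We regard partitions of $X$ as partitions of the product. For a partition $P$ of finite entropy put
\[
P^n=\bigvee_{m=0}^{n-1}\hat T^{-m}P,\qquad P^-=\bigvee_{m\ge1}\hat T^mP,\qquad
\Inf(P\mid\zeta)=H(P\mid\zeta)-H(P\mid\zeta\vee\hat G).
\]
Thus $\Inf(P\mid\zeta)$ is the mutual information of $P$ and $\hat G$ given $\zeta$. It is nonnegative and increasing in $P$.

\subsection{Conditioning on $\hat G$ does not lower entropy}
Given $\e>0$, choose a finite partition $Q\le\eta$ with $H(Q\mid T^{-1}\eta)>h-\e$. We claim that
\begin{equation}\label{lower}
H(Q^n\mid\hat G)\ge n(h-\e)-o(n).
\end{equation}
Since $Q\le\eta$ and $T^{-1}\eta\le\eta$, the chain rule gives
\[
H(Q^n\mid T^{-n}\eta)\ge\sum_{m<n}H(T^{-m}Q\mid T^{-m-1}\eta)\ge n(h-\e).
\]
The hypotheses give $\hat G=r_n\cdot(G'\circ T^n)$, where
\[
r_n(x,u)=\frac{u\,\tau(T^nx)}{\phi(x)\phi(Tx)\cdots\phi(T^{n-1}x)}.
\]
So $\hat G$ is determined by $T^{-n}\eta$, $\{r_n\}$ and $[r_n]$.

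For each $x$ the variable $\{r_n\}$ has the Haar distribution. It is therefore independent of $x$, and conditioning on it does not change $H(Q^n\mid T^{-n}\eta)$. Next, $\big|\log|r_n|\big|\le n^2$ outside a set of measure $o(1)$. So $[r_n]$ lies in a fixed set of $O(n^2)$ elements with probability $1-o(1)$. Conditioning on it lowers the entropy of $Q^n$ by at most $O(\log n)+o(1)\,n\log\#Q=o(n)$. This proves \eqref{lower}.

\subsection{Conclusion}
Choose partitions $\psi\le P_1\le P_2\le\cdots$ of finite entropy that increase to $\hat T^{-1}\hat\xi$. Then $P_j^-$ increases to $\hat\xi$. Given $P_j^m$, the values of $\psi,\dots,\psi\circ\hat T^{m-1}$ are known, so $\hat G$ and $\hat G\circ\hat T^m$ determine each other. By the chain rule and invariance,
\[
\frac1nH(P_j^n\mid\hat G)=\frac1n\sum_{m<n}H\big(P_j\bigm|\hat TP_j\vee\dots\vee\hat T^mP_j\vee\hat G\big)\longrightarrow H(P_j\mid P_j^-\vee\hat G).
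\]
For some $m$ and all large $j$ we have $H(Q\mid\hat T^{-m}P_j)<\e$, and hence $H(Q^n\mid\hat G)\le H(P_j^{n+m}\mid\hat G)+n\e$. With \eqref{lower} this gives, for large $j$,
\[
H(P_j\mid P_j^-\vee\hat G)\ge h-2\e\ge H(P_j\mid P_j^-)-2\e.
\]
Thus $\Inf(P_j\mid P_j^-)\to0$. For each fixed $j'$, martingale convergence gives
\[
\Inf(P_{j'}\mid\hat\xi)=\lim_j\Inf(P_{j'}\mid P_j^-)\le\lim_j\Inf(P_j\mid P_j^-)=0.
\]
So $\hat G$ has the same conditional distribution given $\hat T^{-1}\hat\xi$ as given $\hat\xi$.

Compose this statement with $\hat T^n$. The maps $\hat G\circ\hat T^n$ and $\hat G$ differ by a $\hat T^{-n}\hat\xi$-measurable factor. Hence $\hat G$ has the same conditional distribution given $\hat T^{-n-1}\hat\xi$ as given $\hat T^{-n}\hat\xi$, for every $n\ge0$. Letting $n\to\infty$ shows that $\hat G$ is $\hat\xi$-measurable. Therefore $G=u^{-1}\cdot\hat G$ is $\xi$-measurable. \qed

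\section{Proof of Theorem~\ref{dich}}\label{s:dich}

Keep the notation of Section~\ref{s:hol} and put $T=\alpha(b)$. Apply (D) to $b$ and $\W$ to obtain $\xi$, and to $-b$ and $\V$ to obtain $\eta$. Since $\V$ is the whole stable foliation of $b$, these partitions satisfy the assumptions of Theorem~\ref{RS}.

Choose measurably an orientation of the leaf for each atom of $\xi$. Let $p_x=\kappa(x)\pi_x|_{\W(x)}$ be the multiple of $\pi_x$ that preserves the orientation chosen for $\xi(x)$ and makes the diameter of $p_x(\xi(x))$ equal to $1$. By Lemma~\ref{coord}(2),
\begin{equation}\label{parallel}
p_y=p_x-p_x(y)\qquad\text{for regular }y\in\xi(x).
\end{equation}
Put
\[
G(x)=(p_x)_*\mu^{\W}_x=\kappa(x)\cdot\nu_x,\qquad\phi(x)=\kappa(Tx)J(b,x)/\kappa(x).
\]
Then $p_{Tx}\circ T=\phi(x)p_x$ and $G\circ T=\phi\cdot G$. By \eqref{parallel}, $\phi(x)$ depends only on $\xi(x)$ and $\xi(Tx)$, so $\phi$ is $T^{-1}\xi$-measurable. The inclusion $\xi(Tx)\subset T\xi(x)$ gives $\log|\phi|\ge0$. This function is cohomologous to the bounded function $\sigma(b,\cdot)$, so it is integrable. Thus hypothesis (1) of Theorem~\ref{RS} holds.

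Apply Proposition~\ref{hol} to $\rho=\int\mu^\eta_x\times\mu^\eta_x\,d\mu(x)$. As $\pi_x$ vanishes on $\V(x)$, the measures $\nu_x$ and $\nu_y$ are dilates of each other for almost every pair in the same atom of $\eta$. Select measurably a typical point $y$ in each atom and put $G'=\nu_y$ on that atom. A measurable choice of the dilation factor gives hypothesis (2).

We conclude that $G$ is $\xi$-measurable. By \eqref{parallel}, for almost every $x$ and $\mu^\xi_x$-almost every $y$ we have $G(x)=G(y)=G(x)-p_x(y)$. In other words, $\pi_x(y)$ belongs to the closed subgroup
\[
S_x=\{u\in\R:\nu_x-u=\nu_x\text{ up to a scalar}\}.
\]
These groups satisfy $S_{tx}=J(t,x)S_x$.

Since $J(ns,x)\to0$, Poincar\'e recurrence shows that a measurable function $g$ with $g(f^nx)=|J(ns,x)|\,g(x)$ takes values in $(0,\infty)$ only on a null set. Apply this to $g(x)=\inf(S_x\cap(0,\infty))$. It follows that $S_x$ is $\{0\}$ or $\R$, and by ergodicity the same case occurs almost everywhere.

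If $S_x=\{0\}$, then $\mu^\xi_x=\delta_x$ almost everywhere. The same then holds for the partitions $T^n\xi$, whose atoms exhaust the leaves, so $\mu^{\W}_x\propto\delta_x$.

If $S_x=\R$, then $\nu_x=e^{c(x)u}\,du$ for some $c(x)$. The recurrence argument with $g=1/|c|$ gives $c=0$. So $\nu_x$ is Lebesgue measure, and Lemma~\ref{coord}(4) completes the proof. \qed

\medskip
We have shown slightly more: for every choice of $a$, the measure $\nu_x$ is $\delta_0$ if $\gamma_i=0$ and Lebesgue measure if $\gamma_i=1$.

\section{Proofs of Theorems~\ref{main}, \ref{positive} and \ref{formula}}\label{s:end}

\subsection{Conditional measures on the foliations $\W^I$}

\begin{proposition}\label{induction}
For each admissible $I$, the measures $\mu^I_x$ can be normalized measurably so that, for every $t$ and almost every $x$,
\begin{equation}\label{jac}
\mu^I_{tx}=\prod_{i\in I}\|Dt|E^i_x\|^{\gamma_i}\cdot t_*\mu^I_x.
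\end{equation}
If $\gamma_i=1$ for all $i\in I$, then almost every $\mu^I_x$ is absolutely continuous on its leaf.
\end{proposition}

\begin{proof}
We use induction on $\#I$, the case $I=\emptyset$ being trivial. Take an element at which all $\chi_j$, $j\in I$, are negative, and join it to its opposite by a generic path. Let $a$ be the first point of the path where some $\chi_i$ with $i\in I$ vanishes. It lies on no other Lyapunov hyperplane, so we can use it in Section~\ref{s:hol}, and then $\W^I\subset\U$. Put $I'=I\setminus\{i\}$. By Lemma~\ref{coord}, the level set of $\pi_x$ in $\W^I(x)$ through a regular point $y$ is $\W^{I'}(y)$. So these level sets cut a partition subordinate to $\W^I$ into one subordinate to $\W^{I'}$.

Suppose that $\gamma_i=0$. Apply Proposition~\ref{hol} to $\rho=\int\mu^\zeta_x\times\mu^\zeta_x\,d\mu(x)$, where $\zeta$ is subordinate to $\W^I$. It says that $\delta_0$ is a dilate of $\delta_{-\pi_x(y)}$, that is, $\pi_x(y)=0$ for $\rho$-almost every pair. Letting the atoms of $\zeta$ exhaust the leaves, we see that $\mu^I_x$ is carried by $\W^{I'}(x)$. So we may take $\mu^I_x=\mu^{I'}_x$.

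Suppose that $\gamma_i=1$. The measure $\mu^I_x$ is locally an average of restrictions of the $\mu^{\W}_y$. By Lemma~\ref{coord}(2), $\pi_x$ sends each $\mu^{\W}_y$ to a multiple of Lebesgue measure. Hence $\pi_x$-preimages of Lebesgue null sets are $\mu^I_x$-null, and we can disintegrate
\begin{equation}\label{slices}
\mu^I_x=\int_\R\mu_{x,u}\,du,
\end{equation}
with $\mu_{x,u}$ a locally finite measure on $\{\pi_x=u\}$. By (C), $\mu_{x,\pi_x(y)}$ is a positive multiple of $\mu^{I'}_y$ for $\mu^I_x$-almost every $y$.

Apply Lebesgue's differentiation theorem to $u\mapsto\int\varphi\,d\mu_{x,u}$ for a countable dense family of compactly supported continuous functions $\varphi$, and use Lemma~\ref{coord}(2) to pass from $\pi_x$ to $\pi_y$. We find that, for $\mu$-almost every $y$, the measures
\[
\frac1{2r}\,\mu^I_y\big|_{\{|\pi_y|\le r\}}
\]
converge vaguely, as $r\to0$, to a positive multiple of $\mu^{I'}_y$. Normalize $\mu^I_y$ so that the limit is $|e(y)|\,\mu^{I'}_y$. The map $t$ sends $\{|\pi_y|\le r\}$ onto $\{|\pi_{ty}|\le|J(t,y)|r\}$. So the factor in \eqref{jac} for $I$ is the factor for $I'$ multiplied by
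\[
|J(t,y)|\,|e(ty)|/|e(y)|=\|Dt|E^i_y\|,
\]
as required.

Finally, $\pi_x$ is a $C^1$ submersion of $\W^I(x)$ near every regular point. If the $\mu^{I'}_y$ are absolutely continuous, then so is $\mu^I_x$, by \eqref{slices} and Fubini's theorem.
\end{proof}

\subsection{Proofs of Theorems~\ref{formula} and \ref{positive}}
Given $t$, let $I=\{i:\chi_i(t)>0\}$, take $\xi$ from (D), and put $g(x)=\log\mu^I_x(\xi(x))$. By \eqref{jac},
\[
-\log\mu^\xi_x\big((-t)\xi(tx)\big)=\sum_{i\in I}\gamma_i\log\|Dt|E^i_x\|+g(x)-g(tx).
\]
The left side is nonnegative, and its integral is $h_\mu(t)$ by (D). The sum on the right is bounded, and its integral is $\sum_{i\in I}\gamma_i\chi_i(t)$. This proves Theorem~\ref{formula}. Theorem~\ref{positive} follows by applying the formula to $-t$, since $h_\mu(-t)=h_\mu(t)$. \qed

\subsection{Proof of Theorem~\ref{main}}
If $\gamma_i=0$, then by Theorem~\ref{formula} the function $h_\mu$ is linear near every point of $\ker\chi_i$ that lies on no other Lyapunov hyperplane. So full entropy forces $\gamma_i=1$ for all $i$. Fix $t$ on no Lyapunov hyperplane. By Proposition~\ref{induction}, the conditional measures on its stable and unstable manifolds are absolutely continuous.

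Let $Z$ be a Borel set of zero volume and let $\Lambda$ be as in (E). Let $Z'$ be the union of the discs $W^u(x)$, $x\in\Lambda$, that meet $Z$ in positive leaf volume. Absolute continuity on unstable manifolds gives $\mu(\Lambda\cap Z\setminus Z')=0$.

By (E), the set $Z'$ is null in each $D(x)$. So for each $x\in\Lambda$ and almost every small $v\in\R^k$, the set $\{y\in W^s(x):vy\in Z'\}$ has zero leaf volume. Absolute continuity on stable manifolds and Fubini's theorem give
\[
\mu(v\Lambda\cap Z')=\mu\{y\in\Lambda:vy\in Z'\}=0
\]
for almost every small $v$. The left side is continuous in $v$, so $\mu(\Lambda\cap Z')=0$. Hence $\mu(\Lambda\cap Z)=0$ for every $\Lambda$, and $\mu(Z)=0$. \qed

\section{Beyond the strongly simple case}

Sections~\ref{s:hol} and \ref{s:dich} use only that $\chi$ is simple and that no other exponent is proportional to it. The other Lyapunov spaces may have any dimension, since the estimate in the proof of Lemma~\ref{coord} needs only their growth rates. So these sections prove \cite[Theorem 4.1]{KKRH} in its full generality. If a negative multiple of $\chi$ is also an exponent, then $\V$ is no longer the whole stable foliation of $b$, and the hypothesis $H(\eta\mid T^{-1}\eta)=h$ of Theorem~\ref{RS} can fail. Products of Anosov flows show that the dichotomy can fail as well.

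\end{document}
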